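\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\smallskip\noindent{\sl #1}}

\begin{document}

\title[Non--trivial harmonic spinors]{A sharp bound for non--trivial\\
harmonic spinors on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The harmonic spinors of a closed Riemannian spin $4$--manifold split into
two spaces according to chirality, and the index theorem determines only
the difference of the two dimensions. One speaks of non--trivial harmonic
spinors when both spaces are non--zero.

Let $X$ be a simply connected spin algebraic surface over $\C$. Write
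$L=\frac12K$ and $\chi=\chi(\OO_X)$. For every K\"ahler metric the two
spaces are $H^0(L)\oplus H^2(L)$ and $H^1(L)$, see Hitchin~\cite{hi}, and
\begin{equation}\label{RR}
2h^0(L)-h^1(L)=\chi(L)=\chi-\tfrac18K^2 .
\end{equation}
If $K^2\le 8\chi$, the number of harmonic spinors therefore exceeds the
index by exactly $2h^1(L)$.

Hitchin proved that $H^1(L)=0$ if $X$ is not of general type, and
conjectured the same for a generic complex structure on any $X$. For
$K^2>8\chi$ this fails because of \eqref{RR}. Kotschick~\cite{ko} showed
that it also fails where the index allows it. Using results of
Catanese~\cite{ca,ca2} and Manetti~\cite{ma}, he found bidouble covers of
$\PP^1\times\PP^1$ for which $h^1(L)$ is a deformation invariant and is
arbitrarily large. These surfaces have $5\chi<K^2<8\chi$. Two questions
remain.

\medskip\noindent
{\bf Problem 1.} {\sl How small can $K^2$ be, compared with $\chi$, if
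$H^1(L)\ne0$? How large can $h^1(L)$ be?}

\medskip\noindent
{\bf Problem 2.} {\sl Do the answers change if $h^1(L)$ is required to be
constant on a whole connected component of the moduli space?}
\medskip

Spin surfaces with small $K^2$ were studied by Konno~\cite{kon} and by
Persson, Peters and Xiao~\cite{ppx}. The vanishing of $H^1(L)$ also means
that the half--canonical ring is Cohen--Macaulay, a property investigated
by Catanese~\cite{ca3}. We know of no earlier sharp answer to Problem 1.
We prove a linear bound for $h^1(L)$, and show that it is attained on whole
connected components, for every possible non--zero value of $h^1(L)$. This
value is always even, as the Serre pairing on $H^1(L)$ is skew--symmetric.

\begin{thm}\label{ex}
For all integers $e\ge4$, $r\ge1$, $k\ge1$ there is a simply connected
spin surface of general type with
$$
K^2=32r\bigl(e(r+1)+k-1\bigr),\qquad \chi(L)=2e(2r^2+r+1)+2k,
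$$
such that every surface deformation equivalent to it satisfies
$$
h^1(L)=2\sum_{j=0}^{r-1}\max\{0,\,k-2ej\}\ \ge\ 2k .
$$
\end{thm}

\begin{thm}\label{bd}
Let $X$ be a simply connected spin surface of general type with
$H^1(L)\neq0$. Then $h^0(L)\le\frac1{16}K^2+2$, or equivalently
\begin{equation}\label{main}
h^1(L)\le\tfrac14K^2-\chi+4 .
\end{equation}
\end{thm}

\begin{cor}
For simply connected spin algebraic surfaces the following hold.

(i) If $K^2<4\chi-8$, then $H^1(L)=0$. Thus Hitchin's conjecture is true
in this range, with no genericity assumption.

(ii) For each $k\ge1$ there are infinitely many connected components of the
moduli space on which $h^1(L)=2k$ and \eqref{main} is an equality. For
$k=1$ they lie on the line $K^2=4\chi-8$.

(iii) For each $c\in[4,8]$ there is a sequence of surfaces with
$\chi(L)>0$, for which all $h^i(L)$ are deformation invariants,
$h^1(L)\to\infty$ and $K^2/\chi\to c$.

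(iv) The limits of $K^2/\chi$, as $\chi\to\infty$, for surfaces all of whose
deformations have $H^1(L)\neq0$, form exactly the interval $[4,9]$.
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{bd} and Hitchin's result. For (ii) take
$r=1$, so that $K^2=32(2e+k-1)$ and $\chi=16e+6k-4$. For (iii) let
$r,k\to\infty$ with $k/(er)\to\tau\in[0,\infty]$. Then
$K^2/\chi\to8(1+\tau)/(2+\tau)$. For (iv) use in addition \eqref{RR}, the
inequality $K^2\le9\chi$, and the theorem of Roulleau and
Urz\'ua~\cite[Theorem 1.1]{ru} that the ratios $K^2/\chi$ of simply
connected spin surfaces are dense in $[8,9]$.
\end{proof}

We do not decide whether $H^0(L)$ can be non--zero on a whole component
when $K^2>8\chi$. As in \cite{ko}, Theorem~\ref{ex} concerns a
deformation class, and says nothing about other complex structures that
the smooth manifold may carry.

The examples are iterated double covers, and we treat their small
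deformations by the method of \cite{ca,ma2}. The branch curve is
disconnected, as for Horikawa's spin surfaces~\cite{ho}. This prevents the
base of the covering from deforming.

\begin{proof}[Proof of Theorem~\ref{ex}]
Put $m=2r+1$ and $a=e+2k$. On the Hirzebruch surface $\Sigma=\FF_{2e}$ let
$f$ be a fibre, $\sigma$ the negative section and $s=\sigma+2ef$. Let
$t_0,t_1$ be a basis of $H^0(f)$, let $x_0$ be the equation of $\sigma$, and
let $x_1\in H^0(s)$ have no zero on $\sigma$. Set
$$
\delta_1=s+af,\qquad \delta_2=ms-ef,\qquad M=rs+(e+k-1)f ,
$$
so that $K_\Sigma+\delta_1+\delta_2=2M$ is ample. Consider the towers of flat
double covers $\bar X\stackrel{q}{\to}Y\stackrel{p}{\to}\Sigma$ given in the
total space of $\OO(\delta_1)\oplus\OO(\delta_2)$ by
$$
z^2=g_1,\qquad w^2=g_2+zg_3 ,
$$
for which $\bar X$ has at most rational double points. Let $X$ be the minimal
resolution, and $F$ the pullback of $f$. These surfaces form an irreducible
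constructible subset $\CC$ of the moduli space. We compute their invariants,
and then show that $\CC$ is open and closed.

\step{Invariants.}
The pullback $L$ of $M$ satisfies $2L=K$. Its direct image on $\Sigma$ is
the sum of $M$, of $M-\delta_1=(r-1)s-(k+1)f$, and of their Serre duals.
The direct images of the first two on $\PP^1$ are
$$
\bigoplus_{j=0}^{r}\OO(e+k-1+2ej),\qquad
\bigoplus_{j=0}^{r-1}\OO(2ej-k-1).
$$
Together with $K^2=16M^2$ this gives the stated formulae on all of $\CC$.

Take $g_3=0$ and $g_2=x_0g$, with $g_1$ and $g$ general subject to
$g_1\equiv t_1^{2a}x_1^2$ and $g\equiv x_1^{2m-1}$ modulo $t_0$. By Bertini
the curves $g_1=0$ and $g_2=0$ are smooth, and transverse except for a simple
tangency at $t_0=x_1=0$. So $\bar X$ has one node, and $\CC$ is not empty.
The fibres of $\bar X\to\PP^1$ are reduced. The fibre $t_0=0$ consists of two
topological spheres meeting in one point, so it is simply connected. In the
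absence of multiple fibres it follows that $X\setminus F$ is simply
connected for general $F$. Hence $X$ is simply connected and the class $F$ is
primitive. By simultaneous resolution both facts hold throughout $\CC$.

\step{The branch curve.}
For later use, allow the base to be $\FF_{2e'}$ with $e'\ge e$, where now
$s$ is the class with $sf=1$ and $s^2=2e$. Let $C\subset Y$ be the pullback
of the negative section and $B$ the branch curve of $q$, which is reduced.
Then
$$
BC=-4m(e'-e)-4e,\qquad C^2=-4e' .
$$
The involution of $Y$ is transitive on the components of $C$, so $B$ is
negative on each of them and contains $C_{red}$, which is $C$ or $\frac12C$.
The inequality $(B-C_{red})C\ge0$ now forces $e'=e$ and $C=C_{red}$. Moreover
$$
B=C+B',\qquad B'\in|(2m-1)p^*s|,\qquad C\cap B'=\emptyset .
$$
The curve $C$ is connected because $\delta_1\sigma>0$.

\step{$\CC$ is open.}
Let $u\colon U\to V$ be a flat double cover of normal surfaces with branch
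divisor $D\in|2\delta|$ and ramification divisor $R$. For a line bundle $N$ on
$V$, the sequence $0\to u^*\Omega_V\to\Omega_U\to\OO_R(-R)\to0$ gives an exact
sequence
$$
H^0(D,N(D))\to\Ext^1(\Omega_U,u^*N)\to
\Ext^1(\Omega_V,N\oplus N(-\delta)).
$$
Apply this to $p$ with $N=\OO(-\delta_2)$. We have
$H^0(2\delta_1-\delta_2)=0$, and $H^1(-xs-yf)=0$ for $x\ge1$, $y\ge1-2e$.
As $T_\Sigma$ is an extension of $\OO(2f)$ by $\OO(2s-2ef)$, both outer terms
vanish. Thus $\Ext^1(\Omega_Y,p^*\OO(-\delta_2))=0$. The sequence for $q$ with
$N=\OO$ then shows that the involution $\iota$ of $q$ acts trivially on
$\Ext^1(\Omega_{\bar X},\OO)$. So $\iota$ extends to the Kuranishi family, and
a small deformation $\bar X_t$ over a disc is a flat double cover of a
deformation $Y_t$ of $Y$. The branch curve is a disjoint union $C_t+B'_t$.

Line bundles extend uniquely to $Y_t$, since $H^1(\OO_Y)=H^2(\OO_Y)=0$. Let
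$f_t,s_t$ extend $p^*f,p^*s$. We have $H^1(jf_t)=0$ for $j=1$ and $j=2e$ by
semicontinuity. In particular $t_0,t_1$ extend. The bundle $s_t|_{C_t}$ has
order dividing $2m-1$, because $B_t'$ misses $C_t$. It is trivial for $t=0$,
hence for small $t$. As $s_t-C_t=2ef_t$, the number
$h^0(s_t)=h^0(2ef_t)+1$ is constant, and $x_1$ extends. Finally the equation of
$C_t$ extends $x_0$. Thus $p$ extends to a double cover $Y_t\to\Sigma$, and
$X_t\in\CC$.

\step{$\CC$ is closed.}
Let $\mathcal X\to T$ be a family of canonical models over a smooth algebraic
curve, with fibres in $\CC$ except possibly over $0\in T$. After finite base
change and shrinking $T$, it is a family of towers over $T\setminus0$ and has a
simultaneous resolution near $0$.

We first extend the fibration. Let $P$ be the moving part of the limit on
$X_0$ of the pencils $|F|$. We have $KP\le KF=8r$ and $K^2>128r^2$. The Hodge
index theorem, applied to $P$ and to $F+P$, gives $P^2=FP=0$. So $P$ is
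proportional to $F$, and $P=F$ by primitivity. Applied to $\Gamma+2F$, it shows
that no $(-2)$--curve $\Gamma$ has $\Gamma F>0$. We obtain a flat morphism
$\mathcal X\to S=\PP^1\times T$ with connected fibres. Let $S^\circ$ be the
complement in $S$ of the finitely many points of $\PP^1\times0$ with singular
fibre.

The involution $\iota$ extends to $\mathcal X$ by uniqueness of canonical
models. Put $\mathcal Y=\mathcal X/\iota$. Near a point of
$S^\circ\cap(\PP^1\times0)$ the fibres of $\mathcal X$ are smooth hyperelliptic
curves. So there $\mathcal Y$ is a $\PP^1$--bundle with a fibre coordinate $u$
in which $C=\{0,\infty\}$ and $B'=\{u_1,\dots,u_{4m-2}\}$, where the $u_i$ are
units on the base. Over $T\setminus0$ we have
$x_1/x_0=\alpha(u+\lambda/u)+\beta$, and the involution of $p$ is
$u\mapsto\lambda/u$. The equation of $B'$, divided by $x_0^{2m-1}$, is a
multiple of $u^{1-2m}\prod(u-u_i)$. On the connected curve $C$ that equation is
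a constant multiple of $x_1^{2m-1}$. Comparing at $u=0$ and $u=\infty$ gives
$\lambda^{2m-1}=\prod u_i$. So $\lambda$ extends as a unit, and the second
involution extends.

Over $S^\circ$, therefore, $\mathcal X$ is a tower of flat double covers of a
$\PP^1$--bundle with a section, say $\PP(\mathcal E)$. The bundle $\mathcal E$
extends to $S$, since reflexive sheaves on a smooth surface are locally free.
After shrinking $T$, the line bundles defining both covers come from
$\PP(\mathcal E)$. The missing set has codimension two, so these line bundles
extend, and then so do the two equations. We get a tower $\mathcal X'$ over $S$,
which is Cohen--Macaulay and hence normal. The threefolds $\mathcal X$ and
$\mathcal X'$ are isomorphic in codimension one and their canonical bundles are
ample over $S$, so they are isomorphic. Thus $\bar X_0$ is a tower over some
$\FF_{2e'}$ with $e'\ge e$, and we have seen that this forces $e'=e$.
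\end{proof}

We turn to Theorem~\ref{bd}. From now on $X$ is any simply connected spin
surface of general type, and $n=h^0(L)$. The intersection form is even and $L$
is nef and big. So we have to show that $H^1(L)=0$ whenever
\begin{equation}\label{small}
L^2\le4n-10 .
\end{equation}
As in \cite{kon}, we distinguish cases according to the map defined by $|L|$.
Several cases lead to a fibration $\varphi\colon X\to\PP^1$ with connected
fibres $F$, of genus $d+1$ where $d=LF$. The first lemma rests on a version of
Mumford's parity theorem~\cite{mu}; compare \cite{mpp}.

\begin{lem}\label{jump}
Let $\rho$ be the rank of $\varphi_*L$. If $H^1(\varphi_*L)=0$ and
$h^0(F,L)\le\rho+1$ for every fibre $F$, then $H^1(L)=0$.
\end{lem}

\begin{proof}
The dual of $R^1\varphi_*L$ is $\varphi_*L\otimes\OO(2)$, which is ample. So
$H^1(L)$ is the space $T$ of torsion sections of $R^1\varphi_*L$. Let $t$ be an
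affine coordinate defined on the support of $T$. Classes in $T$ lift to
cohomology with supports in fibres, so multiplication by $t$ is selfadjoint for
the Serre pairing. The form $\langle tx,y\rangle$ is then skew--symmetric, hence
of even rank, and $T/tT$ has even dimension. This dimension is
$h^1(F,L)-\rho=h^0(F,L)-\rho\le1$, where $F$ is the fibre $t=0$. As $F$ is
arbitrary, $T=0$.
\end{proof}

We next need Clifford's inequality on singular fibres of small genus; see
\cite{ft} for related results. Let $x\neq0$ be a section of a line bundle $N$ on
an effective divisor $D$ in a smooth surface. Write $D=D_1+D_2$, with $D_2$ the
largest subdivisor on which $x$ vanishes, and call $D_1$ the support of $x$.
Then $x$ is a section of $(N-D_2)|_{D_1}$ with finitely many zeros, so $N-D_2$
is nef on $D_1$.

Write a fibre as $F=\mu F_0$, with $\mu$ its multiplicity. By Zariski's lemma
and evenness, $S^2\le-2$ for $0<S<F_0$. So $F_0$ is $2$--connected. By
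\cite[Theorem 3.3]{cfhr} this implies that $h^0(\OO_{F_0})=1$ and that
$\omega_{F_0}$ is globally generated. Let $\bar X$ now be the surface obtained
by contracting the $(-2)$--curves in fibres, and $\bar F$ the image of $F$.

\begin{lem}\label{cliff}
(a) If $\mu=1$ and $h^0(F,L)>\max\{0,d-2\}$, then a general section of $L|_F$
has finitely many zeros on $\bar F$.

(b) If $\mu=1$ and $d\le6$, then $h^0(F,L)\le\frac12d+1$.

(c) If $d_0=LF_0\le3$, then non--zero sections of $(L-iF_0)|_{F_0}$ have
non--zero products, for any $i$. If $d_0\le2$, then $h^0(F,L)\le\mu+d_0-1$.
\end{lem}

\begin{proof}
(a) We claim that $h^0(S,N)\le NS-\frac12S^2$ if $S<F$ and $N$ is nef on $S$.
Choose a section with minimal support $S_1=S-S_2$. Sections of
$(N-S_2)|_{S_1}$ then restrict injectively to any reduced component, so
$$
h^0(S,N)\le1+(N-S_2)S_1+h^0(S_2,N).
$$
The claim follows by induction, as $1\le-\frac12S_1^2$. Now suppose that a
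general section of $L|_F$ vanishes on a component of positive degree. Its
support $S$ has $LS\le d-1$, and
$h^0(F,L)=h^0(S,L+S)\le LS+\frac12S^2\le d-2$.

(b) By (a) we may assume that some section has a finite zero scheme on
$\bar F$. Its algebra $Q$ has length $d$ and is locally a complete intersection.
Trivialise $L$ on this scheme by a square root of a general section of
$\omega_F$. The residue gives a functional $\tr$ on $Q$ such that $\tr(ab)$ is
non--degenerate. Let $U\subset Q$ be the image of $H^0(F,L)$, of dimension
$u=h^0(F,L)-1$. By Serre duality $U^\perp$ is the image of $H^0(\omega_F)$. It
contains $1$ and all products of two elements of $U$.

Suppose $u>\frac12d$, so that $\dim U^\perp<u$ and $\dim U^\perp\le2$. Then $U$
contains no unit, and so lies in a maximal ideal. As $U$ is not isotropic, some
product $\eta$ has $\tr\eta=1$. Hence $U^\perp=\langle1,\eta\rangle$, $u\ge3$,
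and $ab=\tr(ab)\eta$ for $a,b\in U$. Since $\tr U=0$, we get
$Q=\C\oplus U\oplus\C\eta$. For an orthonormal basis of $U$ and $j\neq i$ we
have $a_i\eta=a_ia_j^2=0$. Thus $Q$ is local, of embedding dimension $u$ and
length $u+2<2^u$. This is impossible for a complete intersection.

(c) Put $L'=(L-iF_0)|_{F_0}$. A support $S\neq F_0$ satisfies
$LS\ge-S^2\ge2$. If $xy=0$, the sum of the two supports is at most $F_0$, so
$d_0\ge4$. This proves the first assertion. Hopf's lemma on bilinear maps now
gives $2h^0(L')-1\le h^0(2L')$. The right side is $d_0+1$ if
$2L'=\omega_{F_0}$, that is if $\mu$ divides $2i+1$, and is $d_0$ otherwise.
Sum the resulting bounds over $i=0,\dots,\mu-1$.
\end{proof}

\begin{lem}\label{inv}
Assume \eqref{small}, and let $\iota$ be an involution of $X$ with rational
quotient $Y$. Suppose that $|L|$ maps $X$ onto a surface, or that $|L|$ is
composed with a fibration whose hyperelliptic involution is $\iota$. Then
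$H^1(L)=0$.
\end{lem}

\begin{proof}
Lift $\iota$ to an involution of $L$. The induced action on $K$ is trivial over
all fixed points, and agrees with the natural action up to a global sign. There
are fixed curves because $Y$ is rational, so there are no isolated fixed points.
Thus $\pi\colon X\to Y$ is a double cover of a smooth surface. The sign of the
action on $L$ splits the branch curve into disjoint smooth curves $B_1,B_2$,
possibly empty. We have $\pi_*L=M\oplus(K_Y-M)$, where
$$
M=P-\tfrac12B_1,\qquad K_Y-M=P-\tfrac12B_2,\qquad \pi^*P=L ,
$$
for a nef $\mathbb Q$--divisor $P$. Since $p_g(Y)=0$, only one summand has
sections, say $M$. So $h^0(M)=n$, $h^1(L)=2h^1(M)$ and $P^2\le2n-5$.

Write $|M|=|A|+Z$, with $Z$ the fixed part. We claim that $H^1(A)=0$. In the
hyperelliptic case $A$ is a sum of fibres of a ruling, and this is clear.
Otherwise let $|A'|$ be the free system obtained by resolving the base points.
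As $A'^2\le2n-5$, Clifford's theorem shows that $A'$ is non--special on a
general member. So $n=\chi(A')\le\chi(A)\le n$, proving the claim. In particular
$$
2n-2=A^2-K_YA,\qquad H^1(M)=H^1(Z,M).
$$
Suppose $H^1(M)\neq0$, and put $Z'=P-A=Z+\frac12B_1$. We shall prove
\begin{equation}\label{goal}
-K_YA\le AZ'+PZ' ,
\end{equation}
which gives the contradiction $2n-2\le P^2$. This is clear if $K_Y+Z$ is
effective, so assume that it is not.

Let $D\le Z$ be the support of a non--zero section of $\omega_Z(-M)$. Then
$$
T=K_Y+D-M=P+D-\tfrac12B_2
$$
is nef on $D$. Also $h^1(\OO_D)=h^0(K_Y+D)=0$, so $(K_Y+D)D\le-2$. Let $B_2'$
be the sum of the components of $B_2$ contained in $D$, and put
$D'=D-\frac12B_2'$. Then $P+D'$ is nef on $D$, hence nef, and
$$
G=K_Y+\tfrac12B_1+D+D'=T+P+D'
$$
is nef on $D$. Moreover
\begin{equation}\label{B2}
(K_Y+D)B_2'=(T+P)B_2'\ge0 .
\end{equation}
Using $Z'-D'\ge\frac12B_1$ we find
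\begin{align*}
PZ'-AD'&=(P+D')(Z'-D')+D'^2\ \ge\ (D'+\tfrac12B_1)D'\\
&=GD'-(K_Y+D)D'\ >\ 0 .
\end{align*}
So \eqref{goal} follows once we know that $GA\ge0$.

To see this we contract $G$--negative extremal rays, using the contraction
theorem for klt pairs \cite[Theorem 3.7]{km}. We show that each step is
birational and disjoint from $D$, and keep the same notation after it. A
$G$--negative ray is not spanned by a component of $D$. So it is non--negative on
all these components, and therefore negative on $K_Y+\frac12B_1$. Thus it can be
contracted, and $(Y,\frac12B_1)$ stays klt.

The image is not a point, as $G$ is nef on $D$. If it were a curve, then $D$
would have no vertical component, and $D+D'$ would have degree less than $2$ on
the fibres. Then $D=B_2'$, contrary to \eqref{B2}. So a curve $C$ with $C^2<0$ is
contracted. If $C$ met $D$, then
$$
GC\ge(K_Y+C)C-\tfrac12C^2+\tfrac32\ge0 .
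$$
Indeed, if $C$ lies in the smooth locus, then $(K_Y+C)C\ge-2$ and $C^2\le-1$.
Otherwise $(K_Y+C)C\ge-\frac32$, since a singular point contributes at least
$\frac12$ to the different. Hence $C$ misses $D$. The process ends with $G$ nef.
So the original $G$ is the sum of a nef and an effective
$\mathbb Q$--divisor, and $GA\ge0$.
\end{proof}

\begin{lem}\label{pencil}
If \eqref{small} holds and $|L|$ is composed with a pencil, then $H^1(L)=0$.
\end{lem}

\begin{proof}
Write $L=(n-1)F+Z$, with $Z$ the fixed part. If $F^2>0$, then
$L^2\ge2(n-1)^2$, contrary to \eqref{small}. So $|F|$ is a fibration $\varphi$,
and $L^2\ge(n-1)d$ gives $d\le3$. By Lemma~\ref{inv} we may assume that it is
not hyperelliptic. If $d=2$, then $\varphi_*L=\OO(n-1)$ and
Lemmas~\ref{jump} and~\ref{cliff} apply.

Let $d=3$ and $\Lambda=L+F=nF+Z$, so that $2\Lambda=K_{X/\PP^1}$. Then
\eqref{small} reads $\Lambda Z\le n-4$. A horizontal component $R$ of $Z$ has
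$(2\Lambda+R)R\ge0$ by adjunction. If its multiplicity is one, this gives
$3\Lambda R\ge nFR$. So the horizontal part of $Z$ is not reduced. It is $3R_1$
or $2R_1+R_2$ with sections $R_i$, and there are no multiple fibres. Now
Lemmas~\ref{jump} and~\ref{cliff} apply, unless
$$
\varphi_*\Lambda=\OO(n)\oplus\OO(\beta),\qquad\beta<0 .
$$
We exclude this case. Let $x_0\in H^0(\Lambda-nF)$ and
$x_1\in H^0(\Lambda-\beta F)$ give the splitting. They form a basis of
$H^0(F,L)$ on every fibre, and a free $g^1_3$ on the general fibre. Put
$l_i=\Lambda R_i$. Then $x_1$ has $l_1-\beta>l_1\ge0$ zeros on $R_1$, counted
with multiplicity. We study $\bar X$ near one of them, lying on the fibre $t=0$.

The ring $\bigoplus_iH^0(\bar F,iL)$ is Gorenstein, with Hilbert function
$1,2,4,6,9,12,\dots$. By Lemma~\ref{cliff}(a), general elements $x,z$ of degrees
$1,2$ form a regular sequence. The quotient has dimension one in each degree
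$0,\dots,5$. By Lemma~\ref{cliff}(c) and Gorenstein duality it has a basis
$1,y,y^2,v,yv,y^2v$, with $\deg y=1$ and $\deg v=3$. The ring is therefore
generated by $x,y,z,v$, with two relations expressing $y^3$ and $v^2$. This
presentation lifts to nearby fibres, as the Hilbert function is constant. After
completing a square, $\bar X$ is given near $t=0$ by equations of degrees $3$ and
$6$,
$$
c(t)\,v=h(t,x_0,x_1,z),\qquad v^2=g(t,x_0,x_1,z).
$$
Here $c\not\equiv0$, since otherwise the canonical map of the general fibre
would factor through $x_0/x_1$.

At our point $x_0=x_1=0$, so $z\neq0$. Also $v\neq0$, because $L$ is invertible on
$\bar X$. Setting $z=1$, we see that $\bar X$ is locally the hypersurface
$\Phi=cW-h=0$ in the coordinates $t,x_0,x_1$, where $W=\sqrt g$ is a unit. On
$x_0=0$ we have
$$
\Phi=c(t)W-h_1(t)x_1-h_3(t)x_1^3 .
$$
Let $R_1$ be given by $x_1=b(t)$, where $b(0)=0$, and let a prime denote
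$\partial/\partial x_1$. Along $R_1$ we have $\Phi=\Phi'=0$, that is,
$$
c\,(W-bW')=-2h_3b^3,\qquad h_1=cW'-3h_3b^2 .
$$
Hence $h_3\not\equiv0$, and $\Phi(t,0,b\xi)/(h_3b^3)$ is holomorphic in
$(t,\xi)$, with value $-(\xi-1)^2(\xi+2)$ at $t=0$. The simple root near
$\xi=-2$ is a second horizontal component of $Z$. So the horizontal part is
$2R_1+R_2$. Moreover $\Phi''|_{R_1}$ is divisible by $b$, and $\Phi'|_{R_2}$ is
divisible by $b^2$.

The leading coefficients of $x_0$ along $R_1$ and $R_2$ are non--zero sections of
$(5\Lambda-nF)|_{R_1}$ and $(3\Lambda-nF)|_{R_2}$. The vector field
$\partial=\Phi_{x_0}\partial_{x_1}-\Phi'\partial_{x_0}$ is dual to a local
generator of $\omega_{\bar X/\PP^1}$. So, up to constants, these coefficients are
$\partial^2x_0|_{R_1}=-\Phi_{x_0}\Phi''$ and $\partial x_0|_{R_2}=-\Phi'$. Summing
over the zeros of $x_1$ on $R_1$ gives
$$
5l_1-n\ge l_1-\beta,\qquad 3l_2-n\ge2(l_1-\beta).
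$$
Thus $l_1>\frac14n$ and $l_2>\frac12n$, so $\Lambda Z\ge2l_1+l_2>n$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bd}]
Assume \eqref{small}. Then $n\ge3$, and by Lemma~\ref{pencil} we may suppose that
$|L|$ maps $X$ onto a surface, of degree $w\ge n-2$. Let $W$ be its
normalisation, $Y$ the minimal resolution of $W$, and $M$ the hyperplane class.
On a blowup $X'$ of $X$ we have a morphism $\pi\colon X'\to Y$, and $L=A+\Delta$
with $A=\pi^*M$ and $\Delta\ge0$. Put
$$
\kappa=L^2-A^2=L\Delta+A\Delta\ge0 .
$$
By the Hodge index theorem, $\kappa=0$ only if $\Delta=0$. Using evenness as well,
$\kappa\ge2$ if $|L|$ has a fixed curve on $X$. By \eqref{small},
$\deg\pi\le3$.

Let $\deg\pi=1$. A general $C\in|A|$ has genus at least $\frac32w+1$ by
adjunction. Since $n-3\ge\frac14(w-2)$, Castelnuovo's bound gives
$$
g(C)\le\sum_{i\ge1}\max\{0,\,w-1-i(n-3)\}\le\tfrac32w+1 ,
$$
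with equality only if $w=4n-10$. So $\Delta=0$, and $C$ is an extremal curve,
hence projectively normal \cite[III.2]{acgh}. Then $H^0(K)\to H^0(C,2L)$ is onto,
and $H^1(L)$ injects into $H^1(K)=0$.

If $\deg\pi\ge2$, then $w\le2n-5$. By Clifford's theorem $M$ is non--special on a
general member of $|M|$, whose genus $\gamma$ therefore satisfies
$n=w+2-\gamma$. Hence $K_YM=2\gamma-2-w<0$, and the regular surface $Y$ is
rational. For $\deg\pi=2$ we conclude by Lemma~\ref{inv}.

From now on $\deg\pi=3$. Then $w\ge2$, $\kappa\equiv w$ modulo $2$, and
$$
\kappa=L^2-3w\le w-4\gamma-2 .
$$
If $\gamma\ge1$, then $G=K_Y+M$ is effective. It is nef, because $M$ is positive
on all $(-1)$--curves. In this case the last inequality becomes
\begin{equation}\label{adj}
\kappa\le K_Y^2-6-G^2 .
\end{equation}
If $\ell$ is the pullback of a line under a birational morphism $Y\to\PP^2$, the
corresponding net on $X$ has selfintersection at least $3$, hence at least $4$.
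This excludes $Y=\PP^2$: for $M=j\ell$, $j\ge2$, it would give $L^2\ge4j^2$,
whereas $\kappa\le3$. So $K_Y^2\le8$, and three cases remain.

\step{Case 1: $\gamma\ge1$, and either $G^2>0$, or $G=0$ and $\kappa\le1$.}
If $G^2>0$, then \eqref{adj} shows that $Y$ is $\FF_0$, $\FF_1$, $\FF_2$ or the
plane blown up twice, and that $\kappa\le1$, with equality only for $\FF_1$. So
under either assumption $W$ has only rational double points, $-K_W$ is nef and
big, and $|L|$ has at most one simple base point. Blow up only this point, with
exceptional curve $E$, and regard $\pi$ as a morphism to $W$. Then $A=L-E$, and
$l=\pi_*E$ is a line. If there is no base point, put $E=0$ and $l=0$. The class
$-K_W+l$ is nef and big, since $l$ is not the image of a $(-2)$--curve of $Y$.

Put $V=\pi_*L$. The sections of $E$ and of $2E=K_{X'}-A-L$, together with the
trace, give maps
$$
\OO_W(1)\to V\to\omega_W(-1),
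$$
whose composition is zero. Neither $E$ nor $2E$ contains the pullback of a curve,
since that has $A$--degree at least $3$. So in codimension one the first map is a
subbundle and the second is onto. Let $V_1$ and $I\omega_W(-1)$ be the kernel and
the image of the second map. The sheaf $N=V_1/\OO_W(1)$ is torsion free of rank
one. From $2c_1(V)\equiv2\pi_*L-\pi_*K_{X'}+3K_W$ we see that its reflexive hull
$N_0$ is numerically $\frac12(K_W-l)$. By Kawamata--Viehweg vanishing
$H^1(N_0)=H^1(\OO_W(1))=0$.

Now $H^1(V(-1))\subset H^1(\OO_{X'}(E))=0$. This gives in turn $H^1(V_1(-1))=0$,
$H^1(N(-1))=0$ and $N=N_0$. Hence $H^1(V_1)=0$, and
$$
h^1(L)\le\operatorname{length}(\OO_W/I)+\operatorname{length}R^1\pi_*L .
$$
On the other hand $H^2(V_1(1))=0$, so
$h^1(V(1))\ge\operatorname{length}(\OO_W/I)$ and $h^2(V(1))=1=h^2(L+A)$. By the
Leray sequence the right side above is at most $h^1(L+A)=h^1(K_X-E)\le1$. Being
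even, $h^1(L)$ vanishes.

\smallskip
In the other two cases $Y$ has a ruling with fibre $f$ and $j=Mf\in\{1,2\}$. The
general $F=\pi^*f$ is connected, since otherwise its components would be
rational. Put $\epsilon=\Delta F$, so that $d=LF=3j+\epsilon$. If $|F|$ has base
points on $X$, then evenness and the index theorem give
\begin{equation}\label{base}
2L^2\le d^2 .
\end{equation}
We shall show that $\epsilon\le2$, that \eqref{base} fails, and that
$h^0(F,L)\le j+2$ for all fibres. This suffices. Indeed, for general $F$ the
direct image of $L|_F$ on $f$ is its own Serre dual. So it is
$\OO(i)\oplus\OO(-1)\oplus\OO(-2-i)$, with $i\ge j$ and $3i\le d$, which forces
$i=j$. Thus $\varphi_*L$ has rank $j+1$ and is generically generated by $H^0(M)$.
So $H^1(\varphi_*L)=0$, and Lemma~\ref{jump} applies.

The multiplicity of any fibre divides $d$, and also divides $3$ because
$\pi_*F=3f$. So Lemma~\ref{cliff} gives the bound $h^0(F,L)\le j+2$ whenever
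$\epsilon\le2$ and $d\le6$.

\step{Case 2: $\gamma=0$.}
Here $W$ is a rational normal scroll or cone of type $(a,b)$, with $a\ge b\ge0$
and $a+b=w$, and $j=1$. As $M-af$ is effective and $M-bf$ is nef,
$$
L^2\ge a(3+\epsilon),\qquad \kappa\ge b\epsilon .
$$
If $\epsilon\ge3$, then $L^2\ge\max\{6a,3a+6b\}\ge4w$, contrary to
$\kappa\le w-2$. So $d\le5$. Suppose \eqref{base} holds. Then $\kappa>0$, since
otherwise $d=3$ and $L^2\ge6$. As $L^2\le12$, this leaves $w=3$, $\kappa=1$ and
$d=5$. But then $b=0$ and $L^2\ge15$, a contradiction.

\step{Case 3: $\gamma\ge1$, and either $G^2=0$ and $G\neq0$, or $G=0$ and
$\kappa=2$.}
Here $Y$ has a ruling with $M=-K_Y+(\gamma-1)f$, so $j=2$. Put $b=8-K_Y^2$. Then
$w=4\gamma+4-b\ge8$. We claim that $\epsilon\le1$. We may assume $\kappa>0$, so
that $b\le1$ and $\kappa=2-b$ by \eqref{adj} and parity. In particular $Y$ is
toric.

Suppose that some section $\sigma$ has $M\sigma=0$. Then $\sigma^2=-\gamma-1$,
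and $M-(2\gamma+2-b)f$ is effective. So $L^2\ge(2\gamma+2-b)d$, that is,
$(2\gamma+2-b)\epsilon\le2+2b$. Since $\gamma\ge2$ when $b=1$, we get
$\epsilon=0$. If there is no such section, then $M-f$ is nef, and
$\epsilon\le A\Delta\le2$. Equality would give $b=0$, $L\Delta=0$ and
$\Delta^2=-2$. The index theorem for $\Delta+F$ then gives $L^2\le32$, so
$M=-K_Y$ and $L^2=26$. On $\FF_0$ the class $M-2f$ is nef, so $\epsilon\le1$.
Hence $Y=\FF_1$ and $M-f=2\ell$. Then $\Delta\cdot\pi^*\ell=0$, and the net given
by $\ell$ has $L$--degree $9$. Its selfintersection on $X$ is at least $4$, which
contradicts the index theorem because $81<4\cdot26$. This proves the claim.

Now \eqref{base} fails, since $L^2\ge24$ if $d=6$ and $L^2\ge26$ if $d=7$. It
remains to bound $h^0(F,L)$ when $d=7$. In that case the fixed part $Z$ of $|L|$
on $X$ has $ZF=1$. So $\kappa=2$, $b=0$, the moving part is free on $X$, and we
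may take $\Delta=Z$. If $LZ=1$, then $Z^2=0$ and $(7Z+F)^2=L(7Z+F)=14$, contrary
to the index theorem. Hence $LZ=0$, $AZ=2$ and $Z^2=-2$.

The horizontal part $Z_h$ of $Z$ is a $(-2)$--curve with $AZ_h\ge1$. The vertical
part $Z_v$ has even $A$--degree, as all fibres of $Y$ are irreducible conics. So
$ZZ_v=-AZ_v=0$, whence $Z_v^2=0$ and $Z_v=0$. Thus $Z$ is a section, meeting each
fibre $F$ in a smooth point $p$. Two general sections of $L$ give an exact
sequence
$$
0\to\OO_F(p)\to L|_F\oplus L|_F\to\omega_F(-p)\to0 .
$$
As $\omega_F$ is globally generated, $2h^0(F,L)\le1+7$. This is the required
bound, and the proof is complete.
\end{proof}

\end{document}
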